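# A short proof of the spectral gap for the Kac model with hard sphere collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Carvalho and Loss proved that the Kac walk with collision rates $(v_i^2+v_j^2)^\gamma$, $0\le\gamma\le1$, has a spectral gap bounded below uniformly in the number of particles. We give a short, self-contained proof, with no induction on the number of particles. It requires no permutation symmetry, gives the lower bound $2\cdot30^{\gamma-1}$ at unit energy per particle, and determines the gap exactly when $\gamma=1$.

## 1. Introduction

Let $N\ge2$, $E>0$ and $0\le\gamma\le1$. Let $\sigma$ be the uniform probability measure on the sphere $\{v\in\mathbb R^N:|v|^2=NE\}$. Integrals, norms and inner products are taken with respect to $\sigma$, and $L_0^2$ denotes the real square-integrable functions of mean zero.

For a pair $b=\{i,j\}$, let $R_{b,\theta}$ be the rotation by the angle $\theta$ in the $(v_i,v_j)$-plane, and put

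$$P_bf(v)=\frac1{2\pi}\int_{-\pi}^{\pi}f(R_{b,\theta}v)\,d\theta,\qquad Q_b=I-P_b .$$

In the normalization of [4], the Kac walk has Dirichlet form

$$\mathcal E(f,f)=\frac{2}{N-1}\sum_{i<j}\int (v_i^2+v_j^2)^\gamma\,(Q_{\{i,j\}}f)^2\,d\sigma .$$

Its spectral gap is

$$\operatorname{gap}_N=\inf\{\mathcal E(f,f): f\in L^2_0,\ \|f\|=1\}.$$

Hard spheres correspond to $\gamma=1/2$.

**Theorem.** *For all $N\ge2$, $E>0$ and $0\le\gamma\le1$,*

$$\operatorname{gap}_N\ \ge\ \frac{2(NE)^\gamma}{N-1}\left(\frac{N+28}{30}\right)^{1-\gamma}\ >\ 2\cdot30^{\gamma-1}E^\gamma. \tag{1}$$

*For $\gamma=1$ the first inequality is an equality: $\operatorname{gap}_N=2NE/(N-1)$.*

### Previous results

For $\gamma=0$, a uniform gap was conjectured by Kac [8] and proved by Janvresse [7]. The exact value was found by Carlen, Carvalho and Loss [3] and by Maslen [9]. Caputo [1] gave a short proof by reduction to three particles. The recent general results of [2] also concern rates that do not depend on the configuration.

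For $0<\gamma\le1$, the uniform gap is the main theorem of Carlen, Carvalho and Loss [4]. Taking $E=1$, they study two quantities: $\Delta_N$, the infimum above restricted to symmetric functions, and $\widehat\Delta_N$, the infimum restricted to functions $\sum_j\varphi(v_j)$. They prove computable positive lower bounds on both, uniformly in $N$. For $\gamma=1/2$ they obtain $\widehat\Delta_N\ge0.0263$.

Their proof establishes a recursion $\Delta_N\ge(1-O(N^{-2}))\Delta_{N-1}$. It uses the spectra of one- and two-particle correlation operators, a decomposition of trial functions, moment estimates, and a separate bound for small $N$. The method was extended to three-dimensional collisions in [5], and to the stochastic exchange model by Carlen, Posta and Tóth [6].

Sasada [10] proposed another route, for energy exchange models, based on Caputo's reduction. For $0<\gamma<1$ it rests on a strict lower bound for a three-particle gap, derived by a long computation which is reported in [6] to be incorrect. To my knowledge, the inductive method has so far been the only complete one in this range.

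### What is new

Since $\widehat\Delta_N\ge\Delta_N\ge\operatorname{gap}_N$, the Theorem contains the uniform gap theorem of [4] for every $\gamma\in[0,1]$. It also removes the symmetry assumption and improves the explicit lower bounds (Remark 1). For hard spheres with $E=1$ it gives

$$\operatorname{gap}_N>2/\sqrt{30}>0.365 .$$

The recursion through which [4] reaches its bounds is bypassed, and we do not reprove it.

The main contribution is the proof. We show that the operator with *linear* rates has a gap, and that its square dominates the operator with *quadratic* rates by a factor of order $N$. Hölder's inequality then gives every $\gamma\in[0,1]$ at once. Only textbook facts are used, and not even the case $\gamma=0$ is assumed.

Two ideas are borrowed. Lemma 1 is an $L^2$ version of the comparison with heat flow that Villani [11] used for entropy production at $\gamma=1$. Expanding the square of the generator over triples, as in Lemma 3, is due to Caputo [1], and Sasada [10] used it to compare the exponents $\gamma$ and $2\gamma$. The key new step is Lemma 2, an elementary three-particle inequality that replaces the strict gap estimate sought in [10].

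## 2. Proof of the Theorem

We rescale to the **unit** sphere $S^{N-1}$. For $b=\{i,j\}$ put $s_b=v_i^2+v_j^2\in[0,1]$. The operators $P_b$ and $Q_b$ are orthogonal projections that commute with multiplication by functions of $s_b$. For $p\ge0$ define

$$H_p=\sum_b s_b^{\,p}\,Q_b,\qquad\text{so that}\qquad \langle f,H_pg\rangle=\sum_b\int s_b^{\,p}\,(Q_bf)(Q_bg)\,d\sigma .$$

Each $H_p$ is bounded, self-adjoint and nonnegative. It annihilates constants and preserves $L_0^2$. After rescaling,

$$\mathcal E(f,f)=\frac{2(NE)^\gamma}{N-1}\,\langle f,H_\gamma f\rangle. \tag{2}$$

We write $H=H_1$. Inequalities between operators are meant in the sense of quadratic forms.

### Linear rates

**Lemma 1.** *For every $N\ge2$, we have $H\ge I$ on $L_0^2$.*

*Proof.* Let $X_b=v_i\partial_j-v_j\partial_i$ be the vector field generating the rotations in the plane $b=\{i,j\}$. As an operator it is antisymmetric, and $P_bX_b=0$. As a vector field it is tangent to the sphere and has length $\sqrt{s_b}$. Hence

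$$|X_bu|\le\sqrt{s_b}\,|\nabla u|,$$

where $\nabla$ is the spherical gradient. The spherical Laplacian is $\Delta_S=\sum_bX_b^2$, and it commutes with each $X_b$.

By density we may take $f$ to be a finite sum of nonconstant spherical harmonics. Then $f=\Delta_Sg$ for a smooth $g$, and

$$\begin{aligned}
\|f\|^2=\sum_b\langle Q_bf,X_b^2g\rangle
&\le\sum_b\int\sqrt{s_b}\,|Q_bf|\,|\nabla X_bg|\,d\sigma\\
&\le\langle f,Hf\rangle^{1/2}\Big(\sum_b\|\nabla X_bg\|^2\Big)^{1/2}.
\end{aligned}$$

Integration by parts gives

$$\sum_b\|\nabla X_bg\|^2=-\sum_b\langle X_bg,X_b\Delta_Sg\rangle=\|\Delta_Sg\|^2=\|f\|^2 .$$

Therefore $\|f\|^2\le\langle f,Hf\rangle$. ∎

### Three particles

**Lemma 2.** *For $N=3$, we have $H^2\ge\frac{31}{30}H_2$.*

*Proof.* Label each pair by the index $k$ that it omits. Then $s_k=1-v_k^2$ and $s_1+s_2+s_3=2$, so

$$2I-H=\sum_ks_kP_k\ge0 .$$

Together with Lemma 1, this shows that the spectrum of $H$ lies in $\{0\}\cup[1,2]$.

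Let $\{i,j,k\}=\{1,2,3\}$. The operator $P_k$ averages over the circle $(v_i,v_j)=\sqrt{s_k}\,(\cos\theta,\sin\theta)$. Hence, almost everywhere,

$$s_k\,P_k\!\left(\frac1{16v_i^2+v_j^2}\right)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{16\cos^2\theta+\sin^2\theta}=\frac14 .$$

Apply the Cauchy–Schwarz inequality $(P_kz)^2\le P_k(1/m)\,P_k(mz^2)$ with $m=16v_i^2+v_j^2$. Multiplying by $s_k$ and integrating, we get, for every $z\in L^2$,

$$\int s_k(P_kz)^2\,d\sigma\le\frac14\int(16v_i^2+v_j^2)\,z^2\,d\sigma. \tag{3}$$

For fixed $i$, the weights in (3) for the two choices of $k\ne i$ add up to $32v_i^2+s_i=32-31s_i$.

Now fix $f\in L^2$ and put $z_i=s_iQ_if$, so that $Hf=z_1+z_2+z_3$. Since $P_kz_k=0$, we have $P_kHf=P_kz_i+P_kz_j$. Using in turn $(x+y)^2\le2x^2+2y^2$, inequality (3), and $z_i^2\le s_i(Q_if)^2$, we obtain

$$\begin{aligned}
\langle Hf,(2I-H)Hf\rangle&=\sum_k\int s_k(P_kHf)^2\,d\sigma\\
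&\le2\sum_i\sum_{k\ne i}\int s_k(P_kz_i)^2\,d\sigma\\
&\le\frac12\sum_i\int(32-31s_i)\,z_i^2\,d\sigma\\
&\le\frac12\,\langle f,(32H-31H_2)f\rangle .
\end{aligned}$$

Rearranging,

$$31H_2\le32H-4H^2+2H^3=30H^2-2H(H-I)(16I-H).$$

The polynomial $t(t-1)(16-t)$ is nonnegative on $\{0\}\cup[1,2]$. By the spectral theorem, $31H_2\le30H^2$. ∎

### From three particles to $N$

**Lemma 3.** *For every $N\ge2$, we have $H^2\ge\kappa H_2$, where $\kappa=(N+28)/30$.*

*Proof.* Put $L_b=s_bQ_b\ge0$, so that $H=\sum_bL_b$ and $H_2=\sum_bL_b^2$.

Let $T$ be a triple of indices. Conditionally on the coordinates outside $T$, the coordinates in $T$ are uniform on a two-dimensional sphere of some radius $r$. Lemma 2 applies on this sphere, because both of its sides scale by $r^4$. Integrating over the other coordinates gives

$$\Big(\sum_{b\subset T}L_b\Big)^2\ge\frac{31}{30}\sum_{b\subset T}L_b^2,
\qquad\text{that is,}\qquad
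\sum_{\substack{b,c\subset T\\ b\ne c}}L_bL_c\ge\frac1{30}\sum_{b\subset T}L_b^2 .$$

Now expand $H^2=\sum_{b,c}L_bL_c$. If $b$ and $c$ are disjoint, then $L_b$ and $L_c$ commute, so $L_bL_c\ge0$. Two distinct overlapping pairs lie in exactly one common triple, and each pair lies in $N-2$ triples. Therefore

$$H^2\ge H_2+\sum_T\sum_{\substack{b,c\subset T\\ b\ne c}}L_bL_c\ge\Big(1+\frac{N-2}{30}\Big)H_2=\kappa H_2 .$$

∎

### Conclusion

Let $f\in L_0^2$ with $\|f\|=1$. By Lemma 1 we can write $f=Hg$ with $g\in L_0^2$ and $\|g\|\le1$. With Lemma 3, this gives

$$\langle g,H_1g\rangle=\langle g,f\rangle\le1,\qquad \langle g,H_2g\rangle\le\kappa^{-1}\|Hg\|^2=\kappa^{-1}.$$

Since $s^{2-\gamma}=s^\gamma(s^2)^{1-\gamma}$, Hölder's inequality yields

$$\langle g,H_{2-\gamma}\,g\rangle\le\langle g,H_1g\rangle^{\gamma}\langle g,H_2g\rangle^{1-\gamma}\le\kappa^{\gamma-1}.$$

Since $s=s^{\gamma/2}s^{1-\gamma/2}$, the Cauchy–Schwarz inequality yields

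$$1=\langle f,H_1g\rangle^2\le\langle f,H_\gamma f\rangle\,\langle g,H_{2-\gamma}\,g\rangle\le\kappa^{\gamma-1}\langle f,H_\gamma f\rangle. \tag{4}$$

Thus $H_\gamma\ge\kappa^{1-\gamma}I$ on $L_0^2$. By (2), this proves (1).

It remains to check equality when $\gamma=1$. Let $\varphi\ne0$ be continuous, odd and supported in $[-\varepsilon,\varepsilon]$, where $0<\varepsilon<1$, and put $f=\sum_k\varphi(v_k)\in L_0^2$. Then $Q_b\varphi(v_k)$ equals $\varphi(v_k)$ if $k\in b$ and vanishes otherwise. Hence

$$Hf=\sum_k\big(1+(N-2)v_k^2\big)\varphi(v_k).$$

Terms with different $k$ are orthogonal by oddness, so $\langle f,Hf\rangle\le(1+(N-2)\varepsilon^2)\|f\|^2$. Letting $\varepsilon\to0$ shows that the gap of $H$ is exactly $1$. ∎

## 3. Remarks

Nothing in this section is needed for the Theorem. We take $E=1$.

**Remark 1 (comparison of constants).** The explicit bounds in [4, Theorems 1.2 and 1.4] depend on a starting index $N_0\ge3$. They are at most

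$$\beta=4N_0^{\gamma-1}\prod_{j=3}^{N_0}\Big(1-\frac{4j+1}{(j-1)^2(j+1)}\Big)$$

times further factors, each at most $1-A_k/k^2<1$, which must be positive for $k\ge N_0$. The formula for $A_k$ in [4] gives $A_5/25=(41328-4392\gamma)/38016$.

- If $\gamma\le3/4$, then $A_5/25>1$. This forces $N_0\ge6$, so $\beta\le\frac5{16}\,6^{\gamma-1}$.
- If $\gamma>3/4$, then $\beta\le\frac34<2\cdot30^{-1/4}$.

In both cases $\beta<2\cdot30^{\gamma-1}$. So (1) improves these bounds for every $\gamma\in[0,1]$.

**Remark 2 (bounded rates).** Growth of the rates at high energy is not needed. Put $\rho(s)=s/(1+\kappa s)$, and in (4) use the factorization $s=\rho(s)^{1/2}(s+\kappa s^2)^{1/2}$. Since $\langle g,(H_1+\kappa H_2)g\rangle\le2$, we get

$$\sum_b\int\rho(s_b)(Q_bf)^2\,d\sigma\ge\frac12\|f\|^2\qquad(f\in L_0^2).$$

Moreover $N\rho(s)\le\min(Ns,30)$. Hence the Kac walk with $(v_i^2+v_j^2)^\gamma$ replaced by $\min(v_i^2+v_j^2,\,30)$ has gap at least $N/(N-1)$ for every $N\ge2$.
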